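\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{theorem}[lemma]{\sc Theorem}
\newtheorem{definition}[lemma]{\sc Definition}
\newtheorem{corollary}[lemma]{\sc Corollary}
\newtheorem{remark}{\sc Remark}[section]
\newtheorem{assumption}{\sc Assumption}[section]
\newtheorem{example}{\sc Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trace}{trace}

\begin{document}

\title{The Price of Information in Estimation with Strategic Sensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately a receiver can estimate a Gaussian state from $N$ noisy strategic sensors. Each sensor wants the estimate to be close to the state plus its own private Gaussian bias. The receiver may use any communication protocol and any randomized estimator, but it cannot pay the sensors or observe their policies. The answer depends on the rank of the covariance matrix of the biases. If the rank is one, as it is for every scalar state, the smallest error variance at any equilibrium of any mechanism is of order $N^{-3/5}(\log N)^{-2/5}$, provided that the fourth moment of the error is bounded. In any norm $L^\rho$ with $\rho>2$, the optimal squared error is of order exactly $N^{-3/5}$. The rate $1/N$ of honest sensors can be reached only by tolerating rare errors of super-polynomial size. If the rank is at least two, this obstruction disappears and the optimal rate is $1/N$ in all these norms. The lower bounds cover nonlinear, asymmetric, and randomized policies, as well as sequential communication and cheap talk. The upper bounds are attained by explicit estimators under which truthful reporting is an exact equilibrium.
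\end{abstract}

\section{Introduction}
A crowd-sensing platform collects measurements from people who have a stake in the estimate that it publishes. A resident may want a road to look more congested than it is, while a shop owner on the same road wants the opposite. The platform sees neither these motives nor the rules by which measurements are turned into reports. With $N$ honest participants, its error variance would decay as $1/N$. How much of this rate survives self-interest?

Farokhi, Teixeira, and Langbort~\cite{FTL} introduced a Gaussian model for this question, in which sensor $i$ wants the estimate of a state $x$ to be close to $x+\theta_i$ and the bias $\theta_i$ is private. They constructed an equilibrium in affine policies whose error grows with $N$, and showed that the error can instead vanish if the sensors imitate each other. They closed by asking what mechanism design can achieve, and thus what the price of information in networked estimation is. Farokhi, Shames, and Cantoni~\cite{FSC} took up this question by letting the receiver fix its estimator in advance. They showed that the median recovers the state when the measurements are exact, but that neither the median nor a trimmed mean makes truth-telling an equilibrium when the measurements are noisy.

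In this paper, we solve the noisy problem, up to constant factors, over all mechanisms and in every dimension. When the biases lie on a line, and in particular when the state is scalar, $N$ strategic sensors are worth about $N^{3/5}$ honest ones. We prove this with a lower bound that holds at every equilibrium of every mechanism, and with an estimator that matches it, including the logarithmic factor. When the biases span two or more dimensions, $N$ strategic sensors are worth a constant fraction of $N$ honest ones. Consequently, two unrelated scalar quantities can be estimated at a faster rate together than either can be alone.

The exponent $3/5$ has the following informal explanation. Suppose that the receiver listens only to sensors whose bias is of order $\epsilon$, so that each of them has a weight of about $1/(N\epsilon)$. The other sensors would pretend to belong to this group, unless they too are allowed to move the estimate by $1/(N\epsilon)$. These concessions add $1/(N\epsilon^2)$ to the error variance. Moreover, a sensor inside the group gains about $1/N$ from a unit lie, and the only way to offset this gain is to let the lie raise the error variance by as much. A variance that responds in this way to $N\epsilon$ independent reports fluctuates by $\sqrt{\epsilon/N}$. Being nonnegative, it must then be at least this large on average, unless it has a very heavy tail. The two losses balance at $\epsilon=N^{-1/5}$. The lower bound shows that no mechanism escapes this trade-off.

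Strategic communication has been studied extensively since~\cite{CS}. In control theory, much of the work that followed~\cite{FTL} lets the senders commit to public policies~\cite{ALB,VBB}. In economics, the closest result is due to Gerardi, McLean, and Postlewaite~\cite{GMP}. With finitely many states, they show that a committed decision maker can extract the information of many experts with private preferences, at a distortion that vanishes as their number grows. In large elections~\cite{FP} and polls~\cite{MS}, information can be aggregated although only moderate participants respond to their signals. Optimal mechanisms for a binary decision and a large population with independent signals are characterized in~\cite{BQSS}. To our knowledge, the optimal estimation rate for a continuous state with privately biased sensors was not known, nor was it known to differ from $1/N$.

Our constructions build on several established ideas:
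\begin{itemize}
\item[(1)] Under quadratic costs, the variance of a decision can take the place of money~\cite{KM}. Noise is used to discipline the participants of collaborative estimation in~\cite{CZK,DKPV}, where they do not have private targets for a common estimate. Here, noise hurts the receiver and all the sensors at once, and the difficulty is to make one small noise term discipline all of them.
\item[(2)] We score each report against the report of another sensor, as in peer prediction~\cite{MRZ}. The rewards, however, are shifts of the estimate itself.
\item[(3)] Battaglini~\cite{Bat} observed that an expert can be trusted in the directions orthogonal to a \emph{known} bias. Our estimator for biases of rank two or more uses this idea, but it must also elicit the direction of the bias.
\item[(4)] Mirrlees~\cite{Mir} showed that rare and extreme penalties can nearly eliminate incentive problems under Gaussian noise. The same effect is responsible for our logarithmic factor, and for the need to control a moment of the error above the second.
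\end{itemize}

Section~\ref{sec:model} sets up the game and states the main theorem. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:upper} constructs the optimal estimators. Section~\ref{sec:conclusion} lists some open problems. Two lemmas are proved in the appendices.

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean norm and the induced matrix norm, $\|X\|_{L^p}=(\E|X|^p)^{1/p}$, and $\|f\|_\infty=\sup\|f\|$. The median of three vectors, $\med$, is taken coordinate by coordinate. For a bounded function $f$ and a matrix $\Sigma\geq 0$, we set $f^{[\Sigma]}(t)=\E\{f(t+\zeta)\}$ with $\zeta\sim\mathcal{N}(0,\Sigma)$. Logarithms are natural. The positive constants $c$ and $C$ may change from line to line and depend only on the covariance matrices in Assumption~\ref{ass}; $C_k$ may also depend on $k$. Finally, $a_N\asymp b_N$ means that $a_N/b_N$ is bounded away from zero and infinity for large $N$.

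\section{Noisy Sensors with Unobservable Policies}\label{sec:model}
The receiver wants to estimate $x\in\R^{n_x}$. Sensor $i\in\{1,\dots,N\}$ knows its measurement $s_i=x+w_i$ and its bias $\theta_i\in\R^{n_x}$, and nothing else.

\begin{assumption}\label{ass}
The random variables $x,w_1,\dots,w_N,\theta_1,\dots,\theta_N$ are independent and Gaussian with zero mean. The covariance matrices of $x$, $w_i$, and $\theta_i$ are $V_{xx}>0$, $V_{ww}>0$, and $V_{\theta\theta}\geq0$, with $V_{\theta\theta}\neq0$.
\end{assumption}

A \emph{mechanism} consists of arbitrary measurable message spaces $\mathcal{Y}_1,\dots,\mathcal{Y}_N$ and a stochastic mapping $\upsilon$ from their product to $\R^{n_x}$. A \emph{policy} of sensor $i$ is a stochastic mapping $y_i=\gamma_i(s_i,\theta_i)\in\mathcal{Y}_i$. All these mappings use independent randomization. The estimate is $\hat x=\upsilon(y_1,\dots,y_N)$ and the error is $e=\hat x-x$. As in~\cite{FTL}, the cost of sensor $i$ is
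\begin{equation}\label{eq:cost}
\|x+\theta_i-\hat x\|^2=\|e\|^2-2\theta_i^\top e+\|\theta_i\|^2 .
\end{equation}

\begin{definition}\textsc{(Equilibrium):}\label{def:eq}
The policies $(\gamma_i)_{i=1}^N$ form an equilibrium of a mechanism if, for every $i$ and almost every $(s_i,\theta_i)$, no other message has a smaller expected cost~\eqref{eq:cost} than $\gamma_i(s_i,\theta_i)$. The expectation is conditional on $(s_i,\theta_i)$, and the other sensors follow their policies.
\end{definition}

\begin{remark}[Scope]\label{rem:scope}
A message may be a complete plan for a conversation, so the definition covers sequential and multi-round protocols, with or without a mediator. It also covers cheap talk, by taking $\upsilon$ to be the receiver's equilibrium strategy. What matters is that $\upsilon$ does not change when a sensor changes its policy. This is the timing of~\cite{FSC}. In~\cite{FTL}, by contrast, the receiver observes the policies and adapts to them; our lower bound makes no claim about that timing.
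\end{remark}

For $\rho\geq2$ and $B>0$, define
\[
D_\rho(N)=\inf\,(\E\|e\|^\rho)^{2/\rho},\qquad
D(N,B)=\inf\big\{\E\|e\|^2 \,:\, \E\|e\|^4\leq B\big\},
\]
where both infima range over all mechanisms and all their equilibria. The constraint in $D(N,B)$ is mild. For instance, every conditional expectation of $x$ satisfies it with $B=16\,\E\|x\|^4$.

\begin{theorem}\label{tho:main}
Fix $B>0$ and $b>0$.
\begin{itemize}
\item[(\textit{i})] If $\rank V_{\theta\theta}\geq2$, then $D(N,B)\asymp N^{-1}$, and $D_\rho(N)\asymp N^{-1}$ for every $\rho\geq2$.
\item[(\textit{ii})] If $\rank V_{\theta\theta}=1$, then $D_\rho(N)\asymp N^{-3/5}$ for every $\rho>2$, and
\[
D(N,B)\asymp D(N,N^b)\asymp N^{-3/5}(\log N)^{-2/5}.
\]
\item[(\textit{iii})] If $\rank V_{\theta\theta}=1$, then $D_2(N)\asymp N^{-1}$. However, for every $\delta>0$ and all large $N$, any equilibrium with $\E\|e\|^2\leq N^{-3/5-\delta}$ has $\E\|e\|^4\geq N^{(\delta/2)\log N}$.
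\end{itemize}
\end{theorem}

The proof is completed at the end of Section~\ref{sec:upper}. We first record two facts that hold regardless of incentives. The second is the identity behind the van Trees inequality~\cite{GL}.

\begin{lemma}\label{lem:score}
For any mechanism and any policies with $\E\|e\|^2<\infty$, we have $\E\|e\|^2\geq c/N$ and
\begin{equation}\label{eq:score}
\E\Big\{e\Big(V_{ww}^{-1}\sum_{i=1}^N w_i-V_{xx}^{-1}x\Big)^{\!\top}\Big\}=I .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $x^\circ=\E\{x|s_1,\dots,s_N\}$ and $\Sigma_N=(V_{xx}^{-1}+NV_{ww}^{-1})^{-1}$. Then $x^\circ-x=\Sigma_N(V_{ww}^{-1}\sum_iw_i-V_{xx}^{-1}x)$. This vector has zero mean and covariance $\Sigma_N$, and it is independent of $\hat x-x^\circ$. Hence $\E\{e(x^\circ-x)^\top\}=\Sigma_N$, which is~\eqref{eq:score}, and $\E\|e\|^2\geq\trace\Sigma_N\geq c/N$.
\end{IEEEproof}

\section{Fundamental Limit with Collinear Biases}\label{sec:lower}
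In this section, $\rank V_{\theta\theta}=1$. Thus $\theta_i=\vartheta_iu$ for a fixed unit vector $u$ and i.i.d.\ nondegenerate Gaussian scalars $\vartheta_i$, whose law we denote by $\mathbb{P}_\vartheta$. For a parameter $1\leq p\leq N$, set
\begin{equation}\label{eq:scales}
\epsilon=(p/N)^{1/5},\qquad \Delta_*=\frac{1}{N\epsilon^2}=N^{-3/5}p^{-2/5}.
\end{equation}

We will consider lies that shift a measurement along $\eta=u/(u^\top V_{ww}^{-1}u)^{1/2}$. The variables $z_i=\eta^\top V_{ww}^{-1}w_i$ are standard Gaussian. The density of $w_i+h\eta$ with respect to the law of $w_i$ is $L_h(z_i)$, where $L_h(z)=\exp(hz-h^2/2)$. Define $R_h(z)=L_h(z)-1-hz$ and
\[
h(\vartheta)=-\frac{\sgn\vartheta}{4}\Big(\frac{|\vartheta|}{\epsilon}\Big)^{3/4},\qquad
Z(\vartheta,z)=\begin{cases}
z/(2\vartheta), & |\vartheta|>\epsilon,\\
R_{h(\vartheta)}(z)/|2\vartheta h(\vartheta)|, & \epsilon^2<|\vartheta|\leq\epsilon,\\
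0, & |\vartheta|\leq\epsilon^2 .
\end{cases}
\]

\begin{lemma}\label{lem:moment}
If $2\leq p\leq\log N$, then $\|\sum_{i=1}^NZ(\vartheta_i,z_i)\|_{L^p}\leq C/\Delta_*$.
\end{lemma}

\begin{IEEEproof} See Appendix~\ref{app:moment}.\end{IEEEproof}

\begin{theorem}\label{tho:lower}
Let $\rank V_{\theta\theta}=1$, $2\leq p\leq\log N$, and $p'=p/(p-1)$. At every equilibrium of every mechanism,
\[
\Delta:=(\E\|e\|^{2p'})^{1/p'}\geq c\,N^{-3/5}p^{-2/5}.
\]
\end{theorem}

\begin{IEEEproof}
We may assume that $\Delta<\infty$. Note that $\E\|e\|^2\leq\Delta$.

\emph{Step 1: Incentive constraints.} Define
\[
m(\vartheta,h)=\sum_{i=1}^N\E\{u^\top e\,L_h(z_i)\,|\,\vartheta_i=\vartheta\},\qquad
q(\vartheta,h)=\sum_{i=1}^N\E\{\|e\|^2L_h(z_i)\,|\,\vartheta_i=\vartheta\},
\]
where conditioning means inserting $\vartheta u$ in $\gamma_i$. For almost every $\vartheta$, the moments $\E\{\|e\|^{2p'}|\vartheta_i=\vartheta\}$ are finite. By H\"older's inequality, $m$ and $q$ are then finite and differentiable in $h$. Their derivatives at $h=0$ are
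\[
\dot m(\vartheta)=\sum_i\E\{u^\top e\,z_i\,|\,\vartheta_i=\vartheta\},\qquad
\dot q(\vartheta)=\sum_i\E\{\|e\|^2z_i\,|\,\vartheta_i=\vartheta\}.
\]

Suppose that sensor $i$ has $\vartheta_i=\vartheta$ but sends $\gamma_i(s_i+h\eta,\vartheta'u)$. Averaged over $s_i$, its cost is $\vartheta^2$ plus the $i$-th term of $q(\vartheta',h)-2\vartheta m(\vartheta',h)$. We sum the equilibrium conditions over $i$. By Fubini's theorem, there is a set $\Theta\subseteq\R$ of full measure such that
\begin{equation}\label{eq:IC}
q(\vartheta',h)-2\vartheta m(\vartheta',h)\geq q(\vartheta,0)-2\vartheta m(\vartheta,0),\qquad\forall\vartheta,\vartheta'\in\Theta,\ \forall h\in\R .
\end{equation}
For $\vartheta'=\vartheta$, the left-hand side is minimized at $h=0$, so
\begin{equation}\label{eq:FOC}
\dot q(\vartheta)=2\vartheta\,\dot m(\vartheta).
\end{equation}

\emph{Step 2: Concessions to strongly biased sensors.} Adding~\eqref{eq:IC} for $(\vartheta,\vartheta',0)$ and for $(\vartheta',\vartheta,0)$ shows that $m(\cdot,0)$ is nondecreasing on $\Theta$. Its oscillation on $\Theta\cap[-1,1]$ is therefore at most the difference $\Omega$ between its averages over $\{\vartheta>1\}$ and over $\{\vartheta<-1\}$. By the Cauchy--Schwarz inequality and independence,
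\begin{equation}\label{eq:rent}
\Omega=\frac{\E\{u^\top e\sum_i\sgn(\vartheta_i)\mathbf{1}_{|\vartheta_i|>1}\}}{\mathbb{P}\{\vartheta_1>1\}}\leq C\sqrt{N\Delta}.
\end{equation}

\emph{Step 3: No lie can reduce the second moment by much.} Let $\vartheta,t\in\Theta\cap[-1,1]$. Applying~\eqref{eq:IC} to $(t,\vartheta,h)$ and to $(\vartheta,t,0)$ gives
\[
q(\vartheta,h)\geq q(t,0)+2t\,[m(\vartheta,h)-m(t,0)],\qquad q(t,0)\geq q(\vartheta,0)-2|\vartheta|\Omega .
\]
Let $t\to0$ within $\Theta$. Since $m(t,0)$ stays bounded, we obtain
\begin{equation}\label{eq:floor}
q(\vartheta,h)-q(\vartheta,0)\geq-2|\vartheta|\Omega,\qquad\forall h\in\R .
\end{equation}

\emph{Step 4: The influence of each range of biases.} If $|\vartheta|>\epsilon$, then~\eqref{eq:FOC} gives
\begin{equation}\label{eq:large}
\dot m(\vartheta)=\sum_i\E\{\|e\|^2Z(\vartheta,z_i)\,|\,\vartheta_i=\vartheta\}.
\end{equation}
If $\epsilon^2<|\vartheta|\leq\epsilon$, take $h=h(\vartheta)$, whose sign is opposite to that of $\vartheta$. By~\eqref{eq:FOC},
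\[
q(\vartheta,h)-q(\vartheta,0)=-|2\vartheta h|\,\dot m(\vartheta)+\sum_i\E\{\|e\|^2R_h(z_i)\,|\,\vartheta_i=\vartheta\}.
\]
Combining this with~\eqref{eq:floor} yields
\begin{equation}\label{eq:middle}
\dot m(\vartheta)\leq\frac{\Omega}{|h(\vartheta)|}+\sum_i\E\{\|e\|^2Z(\vartheta,z_i)\,|\,\vartheta_i=\vartheta\}.
\end{equation}
The density of $\mathbb{P}_\vartheta$ is bounded, so $\int_{|\vartheta|\leq\epsilon}|h(\vartheta)|^{-1}\mathrm{d}\mathbb{P}_\vartheta\leq C\epsilon$. For the remaining range, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:small}
\int_{|\vartheta|\leq\epsilon^2}\dot m\,\mathrm{d}\mathbb{P}_\vartheta=\E\Big\{u^\top e\sum_iz_i\mathbf{1}_{|\vartheta_i|\leq\epsilon^2}\Big\}\leq C\sqrt{\Delta N\epsilon^2}.
\end{equation}
Now integrate~\eqref{eq:large} and~\eqref{eq:middle} and add~\eqref{eq:small}. Using~\eqref{eq:rent}, H\"older's inequality, and Lemma~\ref{lem:moment}, we get
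\begin{equation}\label{eq:total}
\int\dot m\,\mathrm{d}\mathbb{P}_\vartheta\leq C\sqrt{\Delta N\epsilon^2}+\E\Big\{\|e\|^2\sum_iZ(\vartheta_i,z_i)\Big\}\leq C\sqrt{\frac{\Delta}{\Delta_*}}+C\frac{\Delta}{\Delta_*}.
\end{equation}

\emph{Step 5: An accurate estimator must be influenced.} Multiplying~\eqref{eq:score} by $u^\top$ on the left and by $\eta$ on the right gives
\[
\int\dot m\,\mathrm{d}\mathbb{P}_\vartheta=u^\top\eta+\E\{(u^\top e)(\eta^\top V_{xx}^{-1}x)\}\geq\|\eta\|-C\sqrt{\Delta}.
\]
Since $\Delta_*\leq1$, this and~\eqref{eq:total} imply $\|\eta\|\leq C\sqrt{\Delta/\Delta_*}+C\Delta/\Delta_*$. Hence $\Delta\geq c\Delta_*$.
\end{IEEEproof}

\begin{corollary}\label{cor:lower}
Let $\rank V_{\theta\theta}=1$ and $N\geq8$. At every equilibrium with $\E\|e\|^4<\infty$,
\begin{equation}\label{eq:tradeoff}
\E\|e\|^2\left(\frac{\E\|e\|^4}{(\E\|e\|^2)^2}\right)^{1/\log N}\geq c\,N^{-3/5}(\log N)^{-2/5}.
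\end{equation}
In particular, every cheap-talk equilibrium with a least mean square receiver has $\E\|e\|^2\geq cN^{-3/5}(\log N)^{-2/5}$, whatever the communication protocol.
\end{corollary}

\begin{IEEEproof}
H\"older's inequality gives $\Delta\leq(\E\|e\|^2)^{1-2/p}(\E\|e\|^4)^{1/p}$. Taking $p=\log N$ in Theorem~\ref{tho:lower} proves~\eqref{eq:tradeoff}. For a least mean square receiver, $\E\|e\|^4\leq16\,\E\|x\|^4$. Since $\E\|e\|^2\geq c/N$, the second factor in~\eqref{eq:tradeoff} is then bounded.
\end{IEEEproof}

\begin{remark}
For a scalar state and an absolute-error cost, the reports $y_i=s_i+\theta_i$ are proposed in~\cite{FSC} as an equilibrium of the median estimator. They give an error variance of order $1/N$ with a bounded fourth moment. Corollary~\ref{cor:lower} thus shows that, under the quadratic cost, they are not an equilibrium for large $N$. The reason is that a report matters only when it is the median, and this event itself reveals $x$ almost exactly.
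\end{remark}

\section{Estimators with Optimal Rates}\label{sec:upper}
We now construct mechanisms in which each sensor reports a pair $(s_i',\theta_i')$ and truthful reporting is an equilibrium. Both constructions are instances of one family. Throughout this section, $N\geq4$.

\subsection{A Family of Estimators}
Let $M=3\lfloor(N-1)/3\rfloor$. Divide sensors $1,\dots,M$ into triples, and let $i^+$ be the cyclic successor of $i$ in its triple. Sensor $N$ serves as a reference, and we write $r=s_N'$. Any remaining sensors are ignored.

Given $s_i=s$, we have $x\sim\mathcal{N}(As,P)$ and $s_N\sim\mathcal{N}(As,P+V_{ww})$, where $A=V_{xx}(V_{xx}+V_{ww})^{-1}$ and $P=(I-A)V_{xx}$. For a function of $r$, a bar denotes its expectation over $r=s_N$ given $s_i=s$. Set
\[
\Sigma_1=(A^{-1}-I)(P+V_{ww})(A^{-1}-I)^\top,\qquad\Sigma_2=A^{-1}(P+V_{ww})A^{-\top},
\]
and fix $\nu>0$ such that $\nu I\geq V_{ww}$ and $\nu I\geq\Sigma_1$.

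The receiver draws i.i.d.\ vectors $\xi_j\sim\mathcal{N}(0,\nu I)$ and computes, for each triple $T$, the median $\mu_T=\med(s_j'+\xi_j:j\in T)$. The influence of one report on this median is described by
\[
\alpha(t)=3\,\E\{\med(t,\zeta_1,\zeta_2)\},\qquad\beta(t)=9\,\E\|\med(t,\zeta_1,\zeta_2)\|^2,
\]
where $\zeta_1,\zeta_2\sim\mathcal{N}(0,V_{ww}+\nu I)$ are independent. Each coordinate of the median lies between those of $\zeta_1$ and $\zeta_2$, so $\alpha$ and $\beta$ are bounded. Moreover, $\alpha$ is Lipschitz and $\beta$ is even. Write $\alpha_1=\alpha^{[\nu I-V_{ww}]}$ and $\beta_1=\beta^{[\nu I-V_{ww}]}$.

We use two bounded functions of a report and the reference:
\begin{align*}
F(s',r)&=\alpha_1(s'-r)-\alpha^{[\nu I+P-\Sigma_1]}\big((A^{-1}-I)r\big),\\
S(s',r)&=C_0\Big(1-\det(I+\Sigma_2)^{1/2}\exp\big(-\tfrac12\|s'-A^{-1}r\|^2\big)\Big).
\end{align*}
Since covariances add under Gaussian convolution,
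\begin{align}
\bar F(s',s)&=\alpha^{[\nu I+P]}(s'-As)-\alpha^{[\nu I+P]}(s-As),\label{eq:Fbar}\\
\bar S(s',s)&=C_0\Big(1-\exp\big(-\tfrac12(s'-s)^\top(I+\Sigma_2)^{-1}(s'-s)\big)\Big).\nonumber
\end{align}
Thus $\bar F$ is the expected effect of a lie on the median (multiplied by three), and $\bar S$ is a penalty for that lie. Both vanish when $s'=s$. We have $\|\bar F\|\leq C\min\{1,\|s'-s\|\}$ and $\bar S\geq cC_0\min\{1,\|s'-s\|^2\}$. We can therefore fix $C_0\geq1$ so that
\begin{equation}\label{eq:FS}
\|\bar F(s',s)\|^2\leq\bar S(s',s)\leq C_0,\qquad\forall s,s'.
\end{equation}

An estimator in the family is specified by two bounded measurable functions $d(\theta',s',r)\in\R^{n_x}$ and $\tau(\theta',s',r)\in\R$, and by a number $\kappa>0$ with $\kappa\geq\|\tau\|_\infty/M$. The functions must be centered over the bias:
\begin{equation}\label{eq:centered}
\E\{d(\theta_1,s',r)\}=0,\qquad\E\{\tau(\theta_1,s',r)\}=0,\qquad\text{for all fixed }s',r .
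\end{equation}
Write $d_i=d(\theta_i',s_i',r)$ and $\tau_i=\tau(\theta_i',s_i',r)$, and set
\[
Q_i=\tfrac12\beta_1(s_i'-s_{i^+}')+2\alpha_1(s_i'-s_{i^+}')^\top d_i+\|d_i\|^2,\qquad
Q_*=\tfrac12\|\beta\|_\infty+2\|\alpha\|_\infty\|d\|_\infty+\|d\|_\infty^2 .
\]
The estimate is
\begin{equation}\label{eq:estimator}
\hat x=\frac1M\Big(3\sum_T\mu_T+\sum_{i=1}^Md_i\Big)+\sqrt v\,\omega,\qquad
v=\frac1{M^2}\sum_{i=1}^M(Q_*-Q_i)+\kappa\prod_{i=1}^M\Big(1+\frac{\tau_i}{M\kappa}\Big),
\end{equation}
where $\omega$ is an independent random vector, uniform on the unit sphere. Note that $v\geq0$ for all reports. The sum in $v$ cancels the unintended effect of a report on the error variance. The product then adds the intended effect $\tau_i/M$ for every sensor at once, at a total expected cost of only $\kappa$.

\begin{lemma}\label{lem:family}
Consider the estimator~\eqref{eq:estimator}, and let all sensors other than $i$ be truthful.
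\begin{itemize}
\item[(\textit{a})] If $i>M$, the expected cost of sensor $i$ does not depend on its report. If $i\leq M$ and $(s_i,\theta_i)=(s,\theta)$, the expected cost of reporting $(s',\theta')$ is $-U/M$ plus a term that does not depend on the report, where
\begin{equation}\label{eq:U}
U=2\theta^\top\big(\bar F(s',s)+\bar d(\theta',s',s)\big)-\bar\tau(\theta',s',s).
\end{equation}
\item[(\textit{b})] Let $\sigma_\tau^2=\sup_{s',r}\E\{\tau(\theta_1,s',r)^2\}$. If sensor $i$ is truthful too, then, for every integer $k\geq2$,
\[
\E\|e\|^2\leq\kappa+\frac{C(1+\|d\|_\infty)^2}{N},\qquad
\E\|e\|^{2k}\leq\frac{C_k(1+\|d\|_\infty)^{2k}}{N^k}+C_k\kappa^k\exp\Big(\frac{C_k\sigma_\tau^2}{N\kappa^2}\Big).
\]
\end{itemize}
\end{lemma}

\begin{IEEEproof} See Appendix~\ref{app:family}.\end{IEEEproof}

It remains to choose $d$ and $\tau$ so that the truth maximizes~\eqref{eq:U}.

\subsection{Static Estimation with Non-Collinear Biases}
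Here, a sensor is rewarded along its reported bias and is listened to only in the orthogonal directions.

\begin{theorem}\label{tho:vector}
If $\rank V_{\theta\theta}\geq2$, there is an estimator~\eqref{eq:estimator} for which truthful reporting is an equilibrium and $\E\|e\|^{2k}\leq C_kN^{-k}$ for every integer $k\geq1$.
\end{theorem}

\begin{IEEEproof}
Let $n(\theta)=\theta/\|\theta\|$, with $n(0)=0$, and let $\Pi=I-\E\{n(\theta_1)n(\theta_1)^\top\}$. Since $\theta_1$ is not confined to a line, $\Pi>0$. Set
\[
G(\theta)=(I-n(\theta)n(\theta)^\top)\Pi^{-1},\qquad\lambda=\|\Pi^{-1}\|^2\geq1,\qquad K=2\lambda C_0,
\]
and choose
\[
d(\theta',s',r)=(G(\theta')-I)F(s',r)+n(\theta')\big(K-\lambda S(s',r)\big),\qquad\tau=0,\qquad\kappa=1/N .
\]
Condition~\eqref{eq:centered} holds because $\E\{G(\theta_1)\}=I$ and $\E\{n(\theta_1)\}=0$.

By~\eqref{eq:U}, $U=2\theta^\top J$ with $J=G(\theta')\bar F+n(\theta')(K-\lambda\bar S)$. The two terms of $J$ are orthogonal, so~\eqref{eq:FS} gives
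\[
\|J\|^2\leq\lambda\bar S+(K-\lambda\bar S)^2=K^2-\lambda\bar S\,(2K-1-\lambda\bar S)\leq K^2-\lambda\bar S .
\]
Hence $U\leq2K\|\theta\|$ for every report. The truthful report gives $J=Kn(\theta)$ and attains this bound. The moment bounds follow from Lemma~\ref{lem:family}(\textit{b}), because $\|d\|_\infty\leq C$ and $\sigma_\tau=0$.
\end{IEEEproof}

\subsection{Static Estimation with Collinear Biases}
When $\theta_i=\vartheta_iu$, the component $u^\top x$ is orthogonal to nobody's bias. For this component, the receiver listens only to sensors with $\epsilon\leq|\vartheta_i|\leq2\epsilon$, and it offsets their incentive to lie through $\tau$. Biases are now reported as scalars $\vartheta'$.

\begin{theorem}\label{tho:scalar}
Let $\rank V_{\theta\theta}=1$ and $1\leq p\leq N$, and let $\Delta_*=N^{-3/5}p^{-2/5}$. There is an estimator~\eqref{eq:estimator} for which truthful reporting is an equilibrium and
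\[
\E\|e\|^2\leq C\Delta_*,\qquad\E\|e\|^4\leq C\Delta_*^2\exp(p),\qquad\E\|e\|^{2k}\leq C_k\Delta_*^k\exp(C_kp),\quad\forall k\geq2 .
\]
\end{theorem}

\begin{IEEEproof}
Take $\epsilon$ from~\eqref{eq:scales}, and write $\phi=\vartheta/\epsilon$ and $\phi'=\vartheta'/\epsilon$. Define
\[
g(\phi)=\mathbf{1}_{1\leq|\phi|\leq2},\qquad\chi(\phi)=\max\{-3,\min\{3,\phi\}\},\qquad\pi=\E\{g(\vartheta_1/\epsilon)\},\qquad K=6C_0 .
\]
Since $\epsilon\leq1$, we have $c\epsilon\leq\pi\leq C\epsilon$. Choose
\begin{align*}
d&=\Big[\Big(\frac{g(\phi')}{\pi}-1\Big)u^\top F+\frac{\chi(\phi')}{\pi}(K-S)\Big]u,\\
\tau&=\frac{\epsilon}{\pi}\Big[2\phi'g(\phi')\,u^\top F+K\big(\chi(\phi')^2-\E\{\chi(\vartheta_1/\epsilon)^2\}\big)\Big].
\end{align*}
Condition~\eqref{eq:centered} holds because $\chi(\phi)$ and $\phi g(\phi)$ are odd.

\emph{Incentives.} Let $f=u^\top\bar F$, so that $f^2\leq\bar S\leq C_0$. Substituting in~\eqref{eq:U}, the gain in $U$ from reporting $(s',\vartheta')$ instead of $(s,\vartheta)$ is $(\epsilon/\pi)\Gamma$, where
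\begin{equation}\label{eq:gain}
\Gamma=2(\phi-\phi')g(\phi')f-2\phi\chi(\phi')\bar S-K\ell,\qquad\ell=(\phi-\chi(\phi'))^2-(\phi-\chi(\phi))^2 .
\end{equation}
Here $\ell\geq0$, because $\chi(\phi)$ is the point of $[-3,3]$ nearest to $\phi$. Put $\delta=|\phi-\phi'|$. We need two further bounds on $\ell$.
\begin{itemize}
\item If $\phi\chi(\phi')<0$, then $\ell\geq(|\phi|+|\chi(\phi')|)^2-\phi^2\geq2|\phi\chi(\phi')|$. Therefore the second term of $\Gamma$ is always at most $C_0\ell$.
\item If $g(\phi')=1$, then $\ell\geq\min\{\delta,\delta^2\}$. Indeed, $\ell=\delta^2$ when $|\phi|\leq3$. Otherwise, $0<|\phi|-3\leq\delta-1$, so $\ell\geq\delta^2-(\delta-1)^2\geq\delta$.
\end{itemize}

Suppose first that $g(\phi')=1$ and $\delta\leq1/2$. Then $\phi\chi(\phi')\geq1/2$, so the first two terms of $\Gamma$ sum to at most $2\delta|f|-f^2\leq\delta^2=\ell$. In all other cases, either the first term vanishes or $\delta\leq2\ell$. That term is then at most $4\sqrt{C_0}\,\ell$, and the first two terms sum to at most $5C_0\ell$. In every case, $\Gamma\leq-\ell\leq0$. Thus truthful reporting is an equilibrium.

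\emph{Accuracy.} We have $\|d\|_\infty\leq C/\epsilon$ and $\|\tau\|_\infty\leq C$. The functions $\phi g(\phi)$ and $\chi(\phi)^2-9$ are bounded and vanish for $|\vartheta|>3\epsilon$, so $\sigma_\tau^2\leq C\epsilon$. Take $\kappa=K_1\Delta_*$, where $K_1$ is a large constant. Since $\Delta_*\geq1/N$, the requirement $\kappa\geq\|\tau\|_\infty/M$ is met. Moreover,
\[
\frac{(1+\|d\|_\infty)^2}{N}\leq C\Delta_*,\qquad\frac{\sigma_\tau^2}{N\kappa^2}\leq\frac{CN\epsilon^5}{K_1^2}=\frac{Cp}{K_1^2}.
\]
Lemma~\ref{lem:family}(\textit{b}) gives the stated bounds, once $K_1$ is large enough that the exponent for $k=2$ is at most $p$.
\end{IEEEproof}

\begin{remark}
In both constructions, every sensor $i\leq M$ with $\theta_i\neq0$ strictly prefers to report its true measurement. This follows from the term $-\lambda\bar S$ in the bound on $\|J\|^2$, and from~\eqref{eq:gain} with $\ell=0$. The reference sensor is exactly indifferent, so no trusted measurement is needed. We do not claim that the truthful equilibrium is unique.
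\end{remark}

We can now assemble the main result.

\begin{IEEEproof}[Proof of Theorem~\ref{tho:main}]
Part (\textit{i}) follows from Lemma~\ref{lem:score} and Theorem~\ref{tho:vector}.

For part (\textit{ii}), fix $\rho>2$ and choose $p\geq2$ with $2p/(p-1)\leq\rho$. Theorem~\ref{tho:lower} bounds $D_\rho(N)$ from below for $N\geq\exp(p)$. Theorem~\ref{tho:scalar}, with $p=1$ and $2k\geq\rho$, bounds it from above. Next, if $\E\|e\|^4\leq\max\{B,N^b\}$, then the second factor in~\eqref{eq:tradeoff} is bounded, because $\E\|e\|^2\geq c/N$. This proves the lower bounds on $D(N,B)$ and $D(N,N^b)$. Theorem~\ref{tho:scalar} with $p=\log N$ matches them, since it gives $\E\|e\|^4\leq CN^{-1/5}\to0$.

For part (\textit{iii}), Lemma~\ref{lem:score} and Theorem~\ref{tho:scalar} with $p=N$ give $D_2(N)\asymp N^{-1}$. If $\E\|e\|^2\leq N^{-3/5-\delta}$, then~\eqref{eq:tradeoff} and Lemma~\ref{lem:score} imply
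\[
\E\|e\|^4\geq(c/N)^2\big(cN^{\delta}(\log N)^{-2/5}\big)^{\log N},
\]
which exceeds $N^{(\delta/2)\log N}$ for large $N$.
\end{IEEEproof}

\begin{example}\textsc{(Traffic Estimation):}
Consider the travel-time example of~\cite{FTL}, now with noisy measurements, and measure accuracy by $D_4$. For a single road, $n_x=1$ and the optimal rate is $N^{-3/5}$. At this rate, halving the squared error takes $2^{5/3}\approx3.2$ times as many participants, rather than twice as many. Now suppose that the same participants measure two roads, whose travel times, measurement errors, and biases are all independent. Two separate mechanisms are still limited to $N^{-3/5}$. For the pair, however, $V_{\theta\theta}$ has rank two, and one joint mechanism estimates both travel times at the rate $1/N$. The second road carries no statistical information about the first, so the entire improvement comes from incentives.
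\end{example}

\section{Conclusions and Future Work}\label{sec:conclusion}
We determined the optimal rate of estimation from noisy sensors with private biases, when the receiver can choose any mechanism but cannot make payments or observe policies. With collinear biases, the price of information is a factor of $N^{2/5}$ in the squared error. For the error variance, this factor falls by $(\log N)^{2/5}$ under a bound on the fourth moment, and it disappears only if extreme errors are tolerated. With biases of higher rank, the price is a constant factor. Several questions remain. We have not found the optimal constants. For a receiver that cannot commit, Corollary~\ref{cor:lower} gives a lower bound, but we do not know whether it is attained. It would also be useful to design estimators for which every equilibrium is accurate, and to extend the results to states that evolve in time.

\begin{thebibliography}{99}
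\bibitem{FTL} F.~Farokhi, A.~M.~H. Teixeira, and C.~Langbort, ``Estimation with strategic sensors,'' \emph{IEEE Trans. Autom. Control}, vol.~62, no.~2, 2017; arXiv:1402.4031.
\bibitem{FSC} F.~Farokhi, I.~Shames, and M.~Cantoni, ``Promoting truthful behaviour in participatory-sensing mechanisms,'' arXiv:1503.02784, 2015.
\bibitem{CS} V.~P. Crawford and J.~Sobel, ``Strategic information transmission,'' \emph{Econometrica}, vol.~50, no.~6, 1982.
\bibitem{ALB} E.~Akyol, C.~Langbort, and T.~Ba\c{s}ar, ``Information-theoretic approach to strategic communication as a hierarchical game,'' \emph{Proc. IEEE}, vol.~105, no.~2, 2017.
\bibitem{VBB} R.~K. Velicheti, M.~Bastopcu, and T.~Ba\c{s}ar, ``Value of information in games with multiple strategic information providers,'' arXiv:2306.14886, 2023.
\bibitem{GMP} D.~Gerardi, R.~McLean, and A.~Postlewaite, ``Aggregation of expert opinions,'' \emph{Games Econ. Behav.}, vol.~65, pp.~339--371, 2009.
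\bibitem{FP} T.~Feddersen and W.~Pesendorfer, ``Voting behavior and information aggregation in elections with private information,'' \emph{Econometrica}, vol.~65, no.~5, 1997.
\bibitem{MS} J.~Morgan and P.~C. Stocken, ``Information aggregation in polls,'' \emph{Amer. Econ. Rev.}, vol.~98, no.~3, 2008.
\bibitem{BQSS} J.~Best, D.~Quigley, M.~Saeedi, and A.~Shourideh, ``Divide and confer: Aggregating information without verification,'' arXiv:2507.17609, 2025.
\bibitem{KM} E.~Kov\'a\v{c} and T.~Mylovanov, ``Stochastic mechanisms in settings without monetary transfers: The regular case,'' \emph{J. Econ. Theory}, vol.~144, no.~4, 2009.
\bibitem{CZK} Y.~Chen, X.~Zhu, and K.~Kandasamy, ``Mechanism design for collaborative normal mean estimation,'' arXiv:2306.06351, 2023.
\bibitem{DKPV} F.~E. Dorner, N.~Konstantinov, G.~Pashaliev, and M.~Vechev, ``Incentivizing honesty among competitors in collaborative learning and optimization,'' arXiv:2305.16272, 2023.
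\bibitem{MRZ} N.~Miller, P.~Resnick, and R.~Zeckhauser, ``Eliciting informative feedback: The peer-prediction method,'' \emph{Manage. Sci.}, vol.~51, no.~9, 2005.
\bibitem{Bat} M.~Battaglini, ``Multiple referrals and multidimensional cheap talk,'' \emph{Econometrica}, vol.~70, no.~4, 2002.
\bibitem{Mir} J.~A. Mirrlees, ``The theory of moral hazard and unobservable behaviour: Part I,'' \emph{Rev. Econ. Stud.}, vol.~66, no.~1, 1999.
\bibitem{GL} R.~D. Gill and B.~Y. Levit, ``Applications of the van Trees inequality: A Bayesian Cram\'er--Rao bound,'' \emph{Bernoulli}, vol.~1, 1995.
\bibitem{Pin} I.~Pinelis, ``Optimum bounds for the distributions of martingales in Banach spaces,'' \emph{Ann. Probab.}, vol.~22, no.~4, 1994.
\end{thebibliography}

\appendices

\section{Proof of Lemma~\ref{lem:moment}}\label{app:moment}
We use Rosenthal's inequality in the following form~\cite[Theorem~4.1]{Pin}. There is an absolute constant $C$ such that, for independent zero-mean real random variables $X_i$ and all $p\geq2$,
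\begin{equation}\label{eq:rosenthal}
\Big\|\sum_iX_i\Big\|_{L^p}\leq C\sqrt p\,\Big(\sum_i\E X_i^2\Big)^{1/2}+Cp\,\Big(\sum_i\E|X_i|^p\Big)^{1/p}.
\end{equation}
The variables $X_i=Z(\vartheta_i,z_i)$ are i.i.d., and they have zero mean given $\vartheta_i$.

Let $z$ be standard Gaussian, and let $k\geq2$ be real. For $|t|\leq1/4$, we have
\[
\partial_t^2L_t(z)=((z-t)^2-1)L_t(z),\qquad\|(z-t)^2-1\|_{L^{2k}}\leq Ck,\qquad\|L_t(z)\|_{L^{2k}}=\exp\big((2k-1)t^2/2\big)\leq\exp(k/16).
\]
Taylor's formula and the Cauchy--Schwarz inequality therefore give $\|R_h(z)\|_{L^k}\leq Ch^2k\exp(k/16)$ for $|h|\leq1/4$. Consequently,
\[
\|Z(\vartheta,z)\|_{L^k}\leq Ck\exp(k/16)\,\psi(\vartheta),\qquad
\psi(\vartheta)=\frac{\mathbf{1}_{|\vartheta|>\epsilon}}{|\vartheta|}+\frac{\mathbf{1}_{\epsilon^2<|\vartheta|\leq\epsilon}}{\epsilon^{3/4}|\vartheta|^{1/4}} .
\]

Put $H=\sqrt{N/\epsilon}$. Since $\vartheta_1$ has a bounded density, $N\E\{\psi(\vartheta_1)^2\}\leq CH^2$. Since $\epsilon\geq N^{-1/5}$, we also have $\|\psi\|_\infty\leq\epsilon^{-5/4}\leq HN^{-7/20}$. The first term in~\eqref{eq:rosenthal} is thus at most $C\sqrt p\,H$. The second is at most
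\[
Cp^2\exp(p/16)\big(N\E\{\psi(\vartheta_1)^2\}\big)^{1/p}\|\psi\|_\infty^{1-2/p}\leq CH\,p^2\exp(p/16)\,N^{-\frac{7}{20}(1-2/p)} .
\]
For $2\leq p\leq4$, this is at most $CH$. For $4\leq p\leq\log N$, it is at most $CH(\log N)^2N^{1/16-7/40}\leq CH$. Finally, $p=N\epsilon^5$ gives $\sqrt p\,H=N\epsilon^2=1/\Delta_*$, which proves the lemma.

\section{Proof of Lemma~\ref{lem:family}}\label{app:family}
Write $\alpha_2=\alpha^{[\nu I]}$, $\beta_2=\beta^{[\nu I]}$, and $\beta_*=\E\{\beta_2(w_1)\}\geq0$. We have
\[
e=\frac1M\sum_TY_T+\sqrt v\,\omega,\qquad Y_T=3(\mu_T-x)+\sum_{j\in T}d_j .
\]
Let $\E_0$ denote expectation given $x$ and $r$. Under this conditioning, different triples are independent. We use one observation repeatedly. If sensor $j$ is truthful, then, by~\eqref{eq:centered}, $d_j$ and $\tau_j$ have zero mean given all the reported measurements, all the $\xi_l$, and the other reported biases. In particular, a truthful triple has $\E_0\{Y_T\}=0$, because the median of three i.i.d.\ symmetric vectors has zero mean.

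Let sensor $i\leq M$ make the fixed report $(s',\theta')$, and let $T$ be its triple. The definitions of $\alpha$ and $\beta$, together with the observation above, give
\begin{align*}
\E_0\{Y_T\}&=\alpha_2(s'-x)+d_i,\\
\E_0\|Y_T\|^2&=\beta_2(s'-x)+2\alpha_2(s'-x)^\top d_i+\sum_{j\in T}\E_0\|d_j\|^2 .
\end{align*}
Next, consider $\sum_{j\in T}Q_j$. Two of its three $\beta_1$ terms involve $s'$. Since $\beta_1$ is even and $\beta_1^{[V_{ww}]}=\beta_2$, each of them has mean $\frac12\beta_2(s'-x)$. The third has mean $\frac12\beta_*$. The $\alpha_1$ term of $Q_i$ has mean $2\alpha_2(s'-x)^\top d_i$, and the other two $\alpha_1$ terms have zero mean. Therefore
\begin{equation}\label{eq:cancel}
\E_0\Big\{\|Y_T\|^2-\sum_{j\in T}Q_j\Big\}=-\frac{\beta_*}{2},
\end{equation}
whatever the report. Averaging over a truthful report shows that~\eqref{eq:cancel} holds for the truthful triples as well.

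Given all the reported measurements, the factors $j\neq i$ of the product in~\eqref{eq:estimator} are independent and have mean one. Also, at most one of the vectors $Y_T$ has a nonzero conditional mean, so the cross terms between triples vanish. Hence
\begin{equation}\label{eq:twomoments}
\E_0\{e\}=\frac{\alpha_2(s'-x)+d_i}{M},\qquad
\E_0\|e\|^2=\kappa+\frac{Q_*-\beta_*/6}{M}+\frac{\tau_i}{M}.
\end{equation}
By~\eqref{eq:Fbar}, $\E\{\alpha_2(s'-x)|s_i=s\}=\bar F(s',s)+\alpha^{[\nu I+P]}(s-As)$, and the last term does not depend on the report. Substituting~\eqref{eq:twomoments} in~\eqref{eq:cost} now proves~\eqref{eq:U}.

If sensors $1,\dots,M$ are all truthful, the same computation gives
\[
\E_0\{e\}=0,\qquad\E_0\|e\|^2=\kappa+\frac{Q_*-\beta_*/6}{M},
\]
for every $x$ and every value of $r$. So the reference sensor cannot affect its cost, and neither can the ignored sensors. This completes part (\textit{a}). It also proves the first bound in part (\textit{b}), because $Q_*\leq C(1+\|d\|_\infty)^2$ and $M\geq N/2$.

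For the second bound, the $Y_T$ are conditionally independent with zero mean, and $\E_0\|Y_T\|^{2k}\leq C_k(1+\|d\|_\infty)^{2k}$. Applying~\eqref{eq:rosenthal} to each coordinate gives
\[
\E\Big\|\frac1M\sum_TY_T\Big\|^{2k}\leq\frac{C_k(1+\|d\|_\infty)^{2k}}{N^k}.
\]
The first term of $v$ is at most $2Q_*/M$. For the second, note that $(1+t)^k\leq1+kt+2^kt^2$ for $|t|\leq1$. Conditioning on all the measurements, we obtain
\[
\E\Big\{\prod_{j=1}^M\Big(1+\frac{\tau_j}{M\kappa}\Big)^k\Big\}\leq\Big(1+\frac{2^k\sigma_\tau^2}{M^2\kappa^2}\Big)^M\leq\exp\Big(\frac{2^k\sigma_\tau^2}{M\kappa^2}\Big).
\]
Since $\|e\|^{2k}\leq C_k\|M^{-1}\sum_TY_T\|^{2k}+C_kv^k$, part (\textit{b}) follows.

\end{document}
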